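\documentclass[aps,pre,nofootinbib,notitlepage,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Var}{{\rm Var}}
\newcommand{\MSE}{{\rm MSE}}
\newcommand{\MMSE}{{\rm MMSE}}
\newcommand{\MSEo}{{\rm MSE}_{\rm or}^{(n)}}
\newcommand{\So}{S_{\rm or}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DB}{\mathcal{D}_{\rm BABP}}
\newcommand{\bG}{\overline{G}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Matrix denoising: Bayes-optimality at finite size and finite degree for arbitrary invariant priors}
\author{Claude}
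\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric random matrix $S$ of size $n$ is to be estimated from $Y=S+Z$, the signal $S$ and the noise $Z$ being independent and orthogonally invariant. Semerjian showed that the best polynomial estimators of degree $D$ converge to the denoiser of Bun, Allez, Bouchaud and Potters (BABP) when $n\to\infty$ is taken before $D\to\infty$. This left open whether other estimators can do better. We prove that they cannot, and we find the exact order of the worst-case excess error. For arbitrary spectra in $[-1,1]$, a polynomial in $Y$ of degree $D$ comes within $C(D^{-1}+n^{-1/2}+\ve^{2/3})$ of an oracle that is at least as accurate as the posterior mean. Here $\ve$ measures the fluctuations of the eigenvalues of $S$ and $Z$, and $C$ is a numerical constant. None of the three terms can be improved. As $n\to\infty$ the posterior mean converges to the BABP denoiser under a second moment condition on the signal alone, so that atoms and heavy-tailed noises are allowed. We express the limit of the minimal error through the harmonic mean of the imaginary parts of the two subordination functions.
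\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Matrix denoising is the task of estimating a large real symmetric matrix $S$ from a corrupted version $Y$. We study the additive model $Y=S+Z$, in which signal and noise may both have a rank proportional to their size $n$. It serves as a simplified form of extensive rank matrix factorization~\cite{MKMZ}, and its multiplicative counterpart describes the cleaning of covariance matrices~\cite{LP,BBP}.

Bun, Allez, Bouchaud and Potters (BABP)~\cite{BABP} started from an oracle, which keeps the eigenvectors $u_i$ of $Y$ and gives them the eigenvalues $u_i^TSu_i$. They computed the average of these numbers with the replica method, and obtained a function $\DB$ of the corresponding eigenvalue of $Y$. If the oracle eigenvalues concentrate around this function, then $\DB(Y)$ is Bayes-optimal for orthogonally invariant priors. Semerjian~\cite{Se} gave a justification that avoids this concentration question. He determined the best polynomial estimators of fixed degree $D$ in the limit $n\to\infty$, and showed that they tend to $\DB$ as $D\to\infty$. His argument assumes compactly supported limit spectra, an absolutely continuous limit spectrum for $Y$, and a non-degenerate central limit theorem for traces. As he points out, the order of the limits does not exclude that estimators of growing degree, or the posterior mean itself, are more accurate.

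Other works bear on this question. For Gaussian noise the optimality of $\DB$ was derived in~\cite{MKMZ} from the asymptotics of spherical integrals, and it is an explicit assumption in~\cite{PBM}. F\'evrier, Nica and Szpojankowski~\cite{FNS} identified $\DB$, for general bounded spectra, with a conditional expectation of free probability. They deduced that no fixed bounded continuous function of $Y$ does better. Fine estimates on the individual numbers $u_i^TSu_i$ are known when the noise is built from independent entries, namely for Wigner~\cite{BES,CEHK,CEH} and sample covariance~\cite{LinPan} matrices. The recent works~\cite{He,YD} treat non-Gaussian noises that act entry by entry, which are not orthogonally invariant.

We settle here the question for arbitrary orthogonally invariant noise, in a quantitative form. We bound the difference between the errors of the best polynomial of degree $D$ and of the oracle, for every $n$ and $D$ and uniformly over all bounded priors, and we construct priors on which the bound is attained up to a constant. We then obtain the large $n$ limit of the posterior mean without any regularity hypothesis on the spectra.

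The main tool is an integration by parts on the orthogonal group. Identities of this type go back at least to~\cite{PV}, and are applied to products of two resolvents in~\cite{BSX}. Our contribution is a choice of test function for which the identity bounds directly the local variance of the oracle eigenvalues. No self-consistent equation has to be inverted, which is why the spectra can be arbitrary.

Section~\ref{sec_main} states the results. Section~\ref{sec_var} contains the variance bound, which is applied to polynomial estimators in Sec.~\ref{sec_poly} and to the large $n$ limit in Sec.~\ref{sec_limit}. The lower bounds are proved in Sec.~\ref{sec_sharp}, and Sec.~\ref{sec_conclu} discusses what remains open. The Appendix extends the upper bound to multiplicative noise.

\section{Main results}
\label{sec_main}

\subsection{Assumptions}

Throughout, $S$ and $Z$ are independent real symmetric random matrices of size $n$, and the law of each is invariant under conjugation by orthogonal matrices. We set $Y=S+Z$ and $\tr=\frac1n\Tr$, and assume $\E\,\tr S^2<\infty$. The operator norm is $\|\cdot\|$ and the Hilbert-Schmidt norm is $\|\cdot\|_2$. The letters $C$ and $c$ denote positive numerical constants that may change from line to line.

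The error of an estimator is $\MSE(\widehat S)=\E\,\tr(S-\widehat S(Y))^2$. Its minimum over all measurable estimators, reached by $\E[S|Y]$, is denoted $\MMSE^{(n)}$. As in~\cite{Se}, $\MMSE^{(n,D)}$ is the minimum over estimators whose entries are polynomials of degree at most $D$ in the entries of $Y$. The minimum over the scalar estimators $f(Y)$, with $f$ a polynomial in one variable of degree at most $D$, is $\MMSE^{(n,D,{\rm s})}$.

We work in one of two settings.
\begin{itemize}
\item[(B)] \emph{Bounded priors.} The size $n$ is fixed and $\|S\|,\|Z\|\le1$ almost surely. With $\lambda_i(\cdot)$ the ordered eigenvalues, we define $\ve\ge0$ by
\beq
\ve^2=\frac1n\sum_{i=1}^n\big[\Var(\lambda_i(S))+\Var(\lambda_i(Z))\big] \ .
\eeq
In particular $\ve=0$ when $S$ and $Z$ are uniformly rotated copies of two deterministic matrices.

\item[(L)] \emph{Large size limit.} As $n\to\infty$ the empirical eigenvalue distributions of $S$ and $Z$ converge weakly, in probability, to deterministic probability measures $\mu_S$ and $\mu_Z$. Moreover $\E\,\tr S^2\to\mu_{S,2}<\infty$, where $\mu_{S,p}$ is the $p$-th moment of $\mu_S$.
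\end{itemize}
The hypotheses made in~\cite{Se} for invariant priors imply (L).

\subsection{The oracle and the BABP denoiser}
\label{sec_oracle}

Write $Y=\sum_i\lambda_iu_iu_i^T$. The oracle $\So=\sum_id_iu_iu_i^T$ is the orthogonal projection of $S$ on the space of functions of $Y$. Thus $d_i=u_i^TSu_i$ if $\lambda_i$ is simple, and in general $d_i$ is the average of these numbers over the eigenspace of $\lambda_i$. For every function $f$,
\beq
\Tr(Sf(Y))=\sum_id_if(\lambda_i) \ ,\qquad
\tr(S-f(Y))^2=\tr(S-\So)^2+\frac1n\sum_i(d_i-f(\lambda_i))^2 \ .
\label{eq_pyth}
\eeq
We set $\MSEo=\E\,\tr(S-\So)^2$.

We use the following facts from~\cite[Sec.~III C and App.~B]{Se}. The minima $\MMSE^{(n)}$ and $\MMSE^{(n,D)}$ are reached by equivariant estimators. These have the form $f_Y(Y)$, where the function $f_Y$ may depend on the spectrum of $Y$, and in the second case $f_Y$ is a polynomial of degree at most $D$. With (\ref{eq_pyth}) this gives
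\beq
\MSEo\le\MMSE^{(n)}\le\MMSE^{(n,D)}\le\MMSE^{(n,D,{\rm s})} \ .
\label{eq_chain}
\eeq

In setting (L), let $\mu_Y=\mu_S\boxplus\mu_Z$ and $g_Y(z)=\int\mu_Y(\dd\lambda)/(z-\lambda)$, and define $g_S$ and $g_Z$ in the same way. For arbitrary $\mu_S$ and $\mu_Z$ the subordination functions $\omega_S,\omega_Z$ are analytic maps of the upper half-plane into itself, and satisfy~\cite{Bi98,BB}
\beq
g_Y=g_S\circ\omega_S=g_Z\circ\omega_Z \ ,\qquad \omega_S(z)+\omega_Z(z)=z+\frac1{g_Y(z)} \ ,\qquad \im\omega_S(z),\ \im\omega_Z(z)\ge\im z \ .
\label{eq_sub}
\eeq
Following~\cite{FNS} we write the BABP denoiser as
\beq
\DB(x)=\lim_{\eta\to0^+}\frac{\im[\omega_S(x+i\eta)\,g_Y(x+i\eta)]}{\im g_Y(x+i\eta)} \ .
\label{eq_DB}
\eeq
The limit exists $\mu_Y$-almost everywhere, as recalled in Sec.~\ref{sec_free}. Substituting $\omega_S(z)=z-R_Z(g_Y(z))$ gives back the formula of~\cite{BABP}. We denote by $\|\cdot\|_{\mu_Y}$ the norm of $L^2(\mu_Y)$.

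\subsection{Optimality at finite size and finite degree}

Our first result is that the four quantities in (\ref{eq_chain}) are close to each other.

\begin{theorem}
\label{th_upper}
In setting (B), for all $n\ge1$ and $D\ge1$,
\beq
\MMSE^{(n,D,{\rm s})}-\MSEo\le C\left(\frac1D+\frac1{\sqrt n}+\ve^{2/3}\right) \ .
\label{eq_upper}
\eeq
\end{theorem}

The polynomial used in the proof is a Fej\'er mean of the finite size analogue of (\ref{eq_DB}),
\beq
\D_{n,\eta}(x)=\frac{\E\,\im\Tr[S(Y-x-i\eta)^{-1}]}{\E\,\im\Tr[(Y-x-i\eta)^{-1}]} \ .
\label{eq_Dn}
\eeq
Each term on the right of (\ref{eq_upper}) is necessary.

\begin{theorem}
\label{th_lower}
There are numerical constants $c>0$ and $n_0$ such that, for all $n\ge n_0$, the following priors exist in setting (B):
\begin{itemize}
\item[(i)] for each $1\le D\le c\sqrt n$, priors with $\ve=0$ and $\MMSE^{(n,D)}-\MMSE^{(n)}\ge c/D$;
\item[(ii)] priors with $\ve=0$ and $\MMSE^{(n)}-\MSEo\ge c/\sqrt n$;
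\item[(iii)] for each $\ve_0\in[0,1]$, priors with $\ve\le\ve_0$ and $\MMSE^{(n)}-\MSEo\ge c\,\ve_0^{2/3}$.
\end{itemize}
\end{theorem}

Together with (\ref{eq_chain}), the two theorems show that for all $n\ge n_0$, $D\ge1$ and $\ve_0\in[0,1]$,
\beq
\sup_{{\rm (B)},\ \ve\le\ve_0}\left[\MMSE^{(n,D)}-\MSEo\right]\asymp\frac1D+\frac1{\sqrt n}+\ve_0^{2/3} \ ,
\eeq
where $\asymp$ means that the ratio lies between two positive numerical constants.

\subsection{Optimality in the large $n$ limit}

\begin{theorem}
\label{th_limit}
In setting (L),
\beq
\lim_{n\to\infty}\MMSE^{(n)}=\lim_{n\to\infty}\MSEo=\mu_{S,2}-\|\DB\|_{\mu_Y}^2
=\frac1\pi\int_\R\frac{\im\omega_S(x)\ \im\omega_Z(x)}{\im\omega_S(x)+\im\omega_Z(x)}\,\dd x \ .
\label{eq_limit}
\eeq
The integrand involves the boundary values of $\omega_S$ and $\omega_Z$, with the convention $0/0=0$. Moreover, for every bounded continuous $f$,
\beq
\lim_{n\to\infty}\E\,\tr\big(\E[S|Y]-f(Y)\big)^2=\|\DB-f\|^2_{\mu_Y} \ .
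\label{eq_post}
\eeq
If also $\E\,\tr Z^2\to\mu_{Z,2}<\infty$, then (\ref{eq_post}) holds for continuous $f$ of at most linear growth. If $\mu_S$ and $\mu_Z$ have compact supports and all the average moments $\E\,\tr S^p$ and $\E\,\tr Z^p$ converge, it holds for polynomials. In that case $\MMSE^{(n,D(n))}$ and $\MMSE^{(n,D(n),{\rm s})}$ tend to (\ref{eq_limit}) for every sequence $D(n)\to\infty$.
\end{theorem}

The limits $n\to\infty$ and $D\to\infty$ of~\cite{Se} can therefore be taken together in any way, and their common value is the true Bayes error. The expression $\mu_{S,2}-\|\DB\|^2_{\mu_Y}$ was obtained in~\cite{Se} for the iterated limit. We have not found the last expression of (\ref{eq_limit}) in the literature.

Consider for instance a Gaussian noise of intensity $\Delta$. Then $\omega_S(z)=z-\Delta g_Y(z)$, and the last expression becomes $\Delta-\Delta^2\int|g_Y|^2\rho_Y\,\dd x$, with $\rho_Y$ the density of $\mu_Y$. This equals the formula $\Delta-\frac{4\pi^2}3\Delta^2\int\rho_Y^3\,\dd x$ of~\cite{PBM}. In this case $\DB(x)-x$ is bounded and continuous~\cite{Bi97}, so one can take $f=\DB$ in (\ref{eq_post}). This proves, in setting (L), the optimality that is assumed in~\cite{PBM}.

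\section{The local variance of the oracle eigenvalues}
\label{sec_var}

Fix $\eta>0$. For $x\in\R$ and $z=x+i\eta$ we introduce
\beq
G=(Y-z)^{-1} \ ,\qquad G_i=\frac1{\lambda_i-z} \ ,\qquad p_x(\lambda)=\frac{\eta}{(\lambda-x)^2+\eta^2} \ ,\qquad p_i=p_x(\lambda_i)=\im G_i=\eta|G_i|^2 \ .
\eeq
The total weight and the local mean of the oracle eigenvalues around $x$ are
\beq
P=\sum_ip_i=\im\Tr G \ ,\qquad m=m(x)=\frac1P\sum_ip_id_i=\frac{\im\Tr(SG)}{P} \ .
\eeq
Let $\gamma(\dd x)=\dd x/(\pi(1+x^2))$ be the Cauchy law. In this Section we prove that
\beq
V_\eta:=\E\int\gamma(\dd x)\,\frac1n\sum_ip_i\,(d_i-m(x))^2\ \le\ \eta\,(1+8\,\E\,\tr S^2)+\frac{12\,\E\|S\|^2}{n\eta} \ .
\label{eq_V}
\eeq
No bound on $Z$ is needed. We condition on $Z$ and on the spectrum of $S$, so that all the quantities below are smooth functions on the orthogonal group.

\subsection{An integration by parts}
\label{sec_ipp}

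For $a,b\in\{1,\dots,n\}$ let $E=E^{ab}=e_ae_b^T-e_be_a^T$. Let $\partial_{ab}$ be the derivative at $t=0$ along $S\to e^{tE}Se^{-tE}$, with $Z$ fixed, so that $\partial_{ab}S=\partial_{ab}Y=ES-SE$. By invariance every such derivative has mean zero. In particular
\beq
\E\sum_{a,b}\partial_{ab}\left(\frac{M_{ab}}P\right)=0 \ ,\qquad\text{with}\quad M=GS\bG \ ,
\label{eq_SD}
\eeq
the bar denoting complex conjugation. We evaluate the sum with the rule
\beq
\sum_{a,b}(XE^{ab}W)_{ab}=\Tr X\,\Tr W-\Tr(XW^T) \ ,
\label{eq_rule}
\eeq
applied to the six terms of
\beq
\partial_{ab}M=-G\,E\,SM+GS\,E\,M+G\,E\,S\bG-GS\,E\,\bG-M\,E\,S\bG+MS\,E\,\bG \ .
\eeq

The products of two traces add up to
\beq
-2iP\,\Tr(SM)+2i\,\im\Tr(SG)\,\Tr M+2i\,\im\!\left[\Tr G\ \overline{\Tr(SG)}\right] \ .
\eeq
Since $\Tr M=Pm/\eta$, this equals $-2iPB$ with
\beq
B=\Tr(SGS\bG)-\frac{Pm^2}\eta-\sum_i(d_i-m)\,\re G_i \ .
\label{eq_B}
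\eeq

Among the single traces, those of the third and fourth terms cancel. Each of the four others has the form $\pm\Tr(G^{(1)}G^{(2)}SG^{(3)}S)$ with $G^{(j)}\in\{G,\bG\}$. Its modulus is at most $\|S\|^2\eta^{-1}\sum_i|G_i|^2=\|S\|^2P/\eta^2$.

It remains to differentiate $1/P$. The commutator $N=[S,p_x'(Y)]$ is antisymmetric, and $\partial_{ab}P=\Tr(E^{ab}N)=2N_{ba}$. Using $|p_x'(\lambda_i)|\le2p_i|G_i|$ we find
\beq
\Big|\sum_{a,b}M_{ab}\,\partial_{ab}P\Big|=2\,|\Tr(MN)|\le\frac{4\|S\|^2}\eta\sum_i|p_x'(\lambda_i)|\,|G_i|\le\frac{8\|S\|^2}{\eta^2}\sum_ip_i^2\le\frac{8\|S\|^2P^2}{\eta^2} \ .
\eeq
Inserting these three contributions in (\ref{eq_SD}) gives
\beq
|\E B|\le6\|S\|^2/\eta^2 \ .
\label{eq_EB}
\eeq

\subsection{Integration over the spectral parameter}
\label{sec_int}

Write $S=\So+S_\perp$. The matrix $S_\perp$ is orthogonal to all the functions of $Y$, hence
\beq
\Tr(SGS\bG)-\frac{Pm^2}\eta=\sum_i|G_i|^2(d_i-m)^2+\sum_{i,j}(u_i^TS_\perp u_j)^2\,\re(G_i\bG_j) \ .
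\eeq
The last sum of (\ref{eq_B}) is at most $\frac12\sum_i|G_i|^2(d_i-m)^2+\frac n2$. Therefore
\beq
B\ge\frac1{2\eta}\sum_ip_i(d_i-m)^2-\frac n2+\sum_{i,j}(u_i^TS_\perp u_j)^2\,\re(G_i\bG_j) \ .
\label{eq_Blow}
\eeq

The double sum has no sign at a fixed $x$, but its average over $x$ is bounded below independently of $\eta$. To see this, let $\kappa=1+\eta$, $u=\lambda_j-\lambda_i$ and
\[
\Lambda=(\lambda_i-i\kappa)(\lambda_j+i\kappa)=\lambda_i\lambda_j+\kappa^2-i\kappa u \ .
\]
One has $G_i-\bG_j=(u+2i\eta)G_i\bG_j$ and $\int\gamma(\dd x)\,G_i=1/(\lambda_i-i\kappa)$. It follows that
\beq
\re\!\int\gamma(\dd x)\,G_i\bG_j=\re\!\left[\frac1\Lambda\left(1+\frac{2i}{u+2i\eta}\right)\right]
=\re\frac1\Lambda+\frac{4\eta(\lambda_i\lambda_j+\kappa^2)-2\kappa u^2}{(u^2+4\eta^2)\,|\Lambda|^2}\ \ge\ -4 \ .
\eeq
For the inequality, note that $4\lambda_i\lambda_j\ge-u^2$, so that the numerator is at least $-3\kappa u^2$, and that $|\Lambda|\ge\kappa^2\ge1$.

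The average of the double sum in (\ref{eq_Blow}) is thus at least $-4\Tr S_\perp^2\ge-4\Tr S^2$. Combining this with (\ref{eq_EB}), multiplying by $2\eta/n$ and removing the conditioning proves (\ref{eq_V}).

We also record that, for $\eta\le1$,
\beq
\frac1{\lambda^2+4}\le\int\gamma(\dd x)\,p_x(\lambda)=\frac\kappa{\lambda^2+\kappa^2}\le1 \ .
\label{eq_mass}
\eeq

\section{Estimators of finite degree}
\label{sec_poly}

We now prove Theorem~\ref{th_upper}. We work in setting (B) and take $\eta\le1$. Then $|d_i|\le1$, $|m|\le1$ and $|\lambda_i|\le2$.

\subsection{Concentration of the local mean}

The local mean $m(x)$ is random and depends on $S$, so we need to replace it by a deterministic function $k(x)\in[-1,1]$. One has
\beq
\sum_ip_i(d_i-k(x))^2=\sum_ip_i(d_i-m)^2+\Psi_x^2 \ ,\qquad
\Psi_x(S,Y)=\sqrt P\,(m-k(x))=\frac{\Tr[(S-k(x))\,p_x(Y)]}{\sqrt{\Tr p_x(Y)}} \ .
\label{eq_Psi}
\eeq
We regard $\Psi_x$ as a function on the convex set of pairs of symmetric matrices $(S,Y)$ with $\|S\|\le1$. Writing $p=p_x(Y)$, its differential is given by
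\beq
\sqrt P\ \delta\Psi_x=\Tr(p\,\delta S)+\Tr(X\,\delta p) \ ,\qquad X=S-\tfrac12(m+k(x)) \ ,\qquad\|X\|\le2 \ .
\eeq
In the eigenbasis of $Y$ one has $\delta p_{ij}=-\delta Y_{ij}\,\im(G_iG_j)$, and $|\im(G_iG_j)|\le(p_i+p_j)/\eta$. The Cauchy-Schwarz inequality then yields
\beq
|\Tr(X\,\delta p)|\le\frac2\eta\sum_ip_i\,\|Xu_i\|\,\|\delta Y\,u_i\|\le\frac4\eta\sqrt{P\,\Tr(p\,\delta Y^2)} \ ,\qquad
|\Tr(p\,\delta S)|\le\sqrt{P\,\Tr(p\,\delta S^2)} \ .
\eeq
Hence
\beq
|\delta\Psi_x|^2\le\frac{17}{\eta^2}\,\Tr\big[p_x(Y)\,(\delta S^2+\delta Y^2)\big] \ .
\eeq
This gives two Lipschitz bounds for the Hilbert-Schmidt norm. Since $p_x\le1/\eta$, each $\Psi_x$ is Lipschitz with constant $C\eta^{-3/2}$. By (\ref{eq_mass}), the map $(S,Y)\mapsto(\Psi_x)_{x\in\R}$, with values in $L^2(\gamma)$, is Lipschitz with constant $C\eta^{-1}$.

We realize the priors as $S=O_1\,{\rm diag}(\lambda_i(S))\,O_1^T$ and $Z=O_2\,{\rm diag}(\lambda_i(Z))\,O_2^T$. Here $O_1$ and $O_2$ are uniform on $SO(n)$, and independent of each other and of the spectra. Let $S_0$ and $Z_0$ be obtained by replacing each eigenvalue by its mean, and let $Y_0=S_0+Z_0$. Then $\E(\|S-S_0\|_2^2+\|Z-Z_0\|_2^2)=n\ve^2$.

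Choose $k(x)=\E[\sqrt P\,m]/\E[\sqrt P]$, computed with $(S_0,Y_0)$, so that $\Psi_x(S_0,Y_0)$ has mean zero. An $L$-Lipschitz function on $SO(n)$ has variance at most $CL^2/n$~\cite[Sec.~4.4]{AGZ}, and this extends to two independent factors by conditioning. The pair $(S_0,Y_0)$ is a $C$-Lipschitz function of $(O_1,O_2)$. The first Lipschitz bound therefore gives $\E\,\Psi_x(S_0,Y_0)^2\le C/(n\eta^3)$. The second one gives
\beq
\E\int\gamma(\dd x)\,\big(\Psi_x(S,Y)-\Psi_x(S_0,Y_0)\big)^2\le Cn\ve^2/\eta^2 \ .
\eeq

We insert these bounds and (\ref{eq_V}) in (\ref{eq_Psi}). The number $\D_{n,\eta}(x)\in[-1,1]$ defined in (\ref{eq_Dn}) minimizes $k\mapsto\E\sum_ip_i(d_i-k)^2$, so it does at least as well as $k(x)$. Thus
\beq
\E\int\gamma(\dd x)\,\frac1n\sum_ip_x(\lambda_i)\,(d_i-\D_{n,\eta}(x))^2\le C\left(\eta+\frac1{n\eta}+\frac1{n^2\eta^3}+\frac{\ve^2}{\eta^2}\right) \ .
\label{eq_det}
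\eeq
The right-hand side is at most $C\eta$ as soon as $\eta\ge\eta_*:=\max(n^{-1/2},\ve^{2/3})$.

\subsection{Construction of the polynomial}

If $\eta_*>1$ the zero estimator already satisfies (\ref{eq_upper}). Otherwise let $D'=\min(D,\lfloor1/\eta_*\rfloor)$ and $\eta=1/D'$, so that $\eta_*\le\eta\le1/D+2\eta_*$. The Fej\'er kernel
\beq
F(t)=\frac{\sin^2((D'+1)t/2)}{(D'+1)\sin^2(t/2)}
\eeq
is a non-negative trigonometric polynomial of degree $D'$ and of mean one. It satisfies $F(t)\le C\eta/(t^2+\eta^2)$ for $|t|\le\pi$. Define
\beq
f(4\cos\theta)=\frac1{2\pi}\int_{-\pi}^\pi F(\theta-\phi)\,\D_{n,\eta}(4\cos\phi)\,\dd\phi \ .
\eeq
The right-hand side is an even trigonometric polynomial in $\theta$, so $f$ is a polynomial of degree at most $D$.

For $\lambda=4\cos\theta$ and $x=4\cos\phi$, the distance from $\theta-\phi$ to $2\pi\mathbb Z$ is at least $|\lambda-x|/4$. Hence $F(\theta-\phi)\le Cp_x(\lambda)$. On $|x|\le3$ the image of $\dd\phi$ is bounded by $C\gamma(\dd x)$. On $|x|>3$ one has $p_x(\lambda_i)\le\eta$. Jensen's inequality thus gives
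\beq
(d_i-f(\lambda_i))^2\le C\int\gamma(\dd x)\,p_x(\lambda_i)\,(d_i-\D_{n,\eta}(x))^2+C\eta \ .
\eeq
By (\ref{eq_pyth}) and (\ref{eq_det}), the error of $f(Y)$ exceeds $\MSEo$ by at most $C\eta$. This proves Theorem~\ref{th_upper}.

\section{The large $n$ limit}
\label{sec_limit}

This Section proves Theorem~\ref{th_limit}.

\subsection{Input from free probability}
\label{sec_free}

Let $\mathsf s$ and $\mathsf z$ be free self-adjoint variables, possibly unbounded, with laws $\mu_S$ and $\mu_Z$ under a trace $\tau$. Biane's theorem~\cite[Theorem 3.1]{Bi98} provides a pair of ordinary random variables $(t,\lambda)$, with marginals $\mu_S$ and $\mu_Y$, such that
\beq
\tau[\varphi(\mathsf s)\,\psi(\mathsf s+\mathsf z)]=\la\varphi(t)\psi(\lambda)\ra \ ,\qquad
\Big\la\frac{\varphi(t)}{z-\lambda}\Big\ra=\int\frac{\varphi(t)\,\mu_S(\dd t)}{\omega_S(z)-t} \ .
\label{eq_Biane}
\eeq
The brackets denote the average over $(t,\lambda)$. These identities hold for bounded $\varphi$ and $\psi$, and extend to $\varphi\in L^1(\mu_S)$ by dominated convergence.

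We also need three classical facts on boundary values (see~\cite{Ja}):
\begin{itemize}
\item For $\psi\in L^1(\mu_Y)$, the ratio $\la\psi(\lambda)p_x(\lambda)\ra/\la p_x(\lambda)\ra$ tends to $\psi(x)$ as $\eta\to0$, for $\mu_Y$-almost every $x$.
\item $|g_Y(x+i\eta)|\to\infty$ almost everywhere for the singular part of $\mu_Y$.
\item At Lebesgue-almost every $x$, the functions $\omega_S$, $\omega_Z$, $g_Y$ and $1/g_Y$ have finite limits, and $-\im g_Y(x)=\pi\rho_Y(x)$. Here $\rho_Y$ is the density of the absolutely continuous part of $\mu_Y$.
\end{itemize}
By (\ref{eq_Biane}), $\la t/(z-\lambda)\ra=\omega_Sg_Y-1$. The ratio in (\ref{eq_DB}) is therefore $\la t\,p_x(\lambda)\ra/\la p_x(\lambda)\ra$, and the first fact identifies $\DB(\lambda)$ with the conditional mean $\la t|\lambda\ra$. For bounded variables this identification is due to~\cite{FNS}.

In setting (L) the function $t^2$ is uniformly integrable under the mean eigenvalue distribution of $S$, that is
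\beq
\lim_{L\to\infty}\limsup_{n\to\infty}\E\,\tr(S^2-L^2)_+=0 \ .
\label{eq_UI}
\eeq
Since $\|S\|^2\le L^2+n\,\tr(S^2-L^2)_+$, it follows that $\E\|S\|^2=o(n)$.

For fixed $z$ we have, in probability,
\beq
\tr G\to\Big\la\frac1{\lambda-z}\Big\ra \ ,\qquad\tr(SG)\to\Big\la\frac t{\lambda-z}\Big\ra \ .
\label{eq_free}
\eeq
For uniformly bounded spectra this follows from the asymptotic freeness of rotated matrices~\cite{Vo,CS} and the variance bound on $SO(n)$, applied conditionally on the spectra. In general, clip the eigenvalues of $S$ and $Z$ to $[-L,L]$. This changes $G$ by a matrix of norm at most $2/\eta$, whose rank is at most the number of clipped eigenvalues. The change of $S$ is controlled by (\ref{eq_UI}). The changes of both traces thus vanish in probability when $n\to\infty$ and then $L\to\infty$. The same estimates apply to $\mathsf s$ and $\mathsf z$, with the normalized rank replaced by the trace of the support projection, and (\ref{eq_free}) follows. Both traces are bounded in $L^2$, so their means converge as well.

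\subsection{Convergence of the oracle eigenvalues}

Consider the probability measures $\nu_n=\E\,\frac1n\sum_i\delta_{(\lambda_i,d_i)}$ on $\R^2$. Their first marginals converge to $\mu_Y$. Jensen's inequality gives $\sum_i(d_i^2-L^2)_+\le\Tr(S^2-L^2)_+$, so by (\ref{eq_UI}) the function $d^2$ is uniformly integrable under $\nu_n$. The sequence is therefore tight. Let $\nu$ be its limit along a subsequence.

By (\ref{eq_pyth}) and (\ref{eq_free}), $\int d\,(\lambda-z)^{-1}\dd\nu=\la t/(\lambda-z)\ra$ for all $z$ in the upper half-plane. A finite real measure is determined by its Cauchy transform. The conditional mean of $d$ given $\lambda$ under $\nu$ is thus $\DB(\lambda)$.

We next show that the conditional variance vanishes. For fixed $x$ and $\eta\le1$, (\ref{eq_free}) shows that $m(x)$ converges in probability to a deterministic number $m_\infty(x)$. The function $u\mapsto\min(L,u^2)$ is bounded and Lipschitz. Dominated convergence, (\ref{eq_V}) and $\E\|S\|^2=o(n)$ then give
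\beq
\int\gamma(\dd x)\int p_x(\lambda)\,\min\big(L,(d-m_\infty(x))^2\big)\,\dd\nu\le\limsup_{n\to\infty}V_\eta\le\eta\,(1+8\mu_{S,2}) \ .
\eeq
Let $L\to\infty$. Given $\lambda$, the mean of $(d-m_\infty(x))^2$ is at least $\Var_\nu(d|\lambda)$. With (\ref{eq_mass}) we obtain
\beq
\int\mu_Y(\dd\lambda)\,\frac{\Var_\nu(d|\lambda)}{\lambda^2+4}\le\eta\,(1+8\mu_{S,2}) \ .
\eeq
As $\eta$ is arbitrary, $d=\DB(\lambda)$ holds $\nu$-almost surely. The whole sequence $\nu_n$ therefore converges to the law of $(\lambda,\DB(\lambda))$ under $\mu_Y$.

Uniform integrability now gives $\MSEo=\E\,\tr S^2-\int d^2\,\dd\nu_n\to\mu_{S,2}-\|\DB\|^2_{\mu_Y}$. It also gives
\beq
\MSE(f(Y))-\MSEo=\int(d-f(\lambda))^2\,\dd\nu_n\ \longrightarrow\ \|\DB-f\|^2_{\mu_Y}
\label{eq_f}
\eeq
for every continuous $f$ such that $f(\lambda)^2$ is uniformly integrable under $\nu_n$. Bounded continuous functions qualify, and they are dense in $L^2(\mu_Y)$. By (\ref{eq_chain}) we conclude that $\MMSE^{(n)}-\MSEo\to0$. Equation (\ref{eq_post}) follows, since the expectation on its left equals $\MSE(f(Y))-\MMSE^{(n)}$.

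If $\E\,\tr Z^2\to\mu_{Z,2}<\infty$, then $\E\,\tr Y^2=\E\,\tr S^2+\E\,\tr Z^2+2\,(\E\,\tr S)(\E\,\tr Z)$ converges to $\mu_{Y,2}$. Hence $\lambda^2$ is uniformly integrable, and functions of linear growth qualify. If all average moments converge, then $\E\,\tr Y^{2p}$ is bounded for each $p$ by Minkowski's inequality, and polynomials qualify. They are dense in $L^2(\mu_Y)$ when $\mu_Y$ has compact support. The statement on $D(n)\to\infty$ then follows from (\ref{eq_f}) and (\ref{eq_chain}).

\subsection{Expression of the MMSE}

Since $\DB(\lambda)=\la t|\lambda\ra$, the limit error equals $\int v\,\dd\mu_Y$, where $v(\lambda)$ is the conditional variance of $t$ given $\lambda$.

At $z=x+i\eta$ write $g=g_Y(z)$, and recall that $m_\infty=\im(\omega_Sg)/\im g$. The number $\theta=(\omega_S-m_\infty)\,g$ is then real. Taking the imaginary part of $\omega_S-m_\infty=\theta/g$ and using (\ref{eq_sub}) gives
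\beq
\theta=\frac{\im\omega_S}{\im(1/g)}=\frac{\im\omega_S}{\im\omega_S+\im\omega_Z-\eta}\in(0,1] \ .
\eeq
By (\ref{eq_Biane}),
\beq
\Big\la\frac{(t-m_\infty)^2}{z-\lambda}\Big\ra=(\omega_S-m_\infty)^2g-(\omega_S-m_\infty)+m_\infty-\mu_{S,1}=-\frac{\theta(1-\theta)}g+m_\infty-\mu_{S,1} \ .
\eeq
We take the imaginary part and divide by $\im g=-|g|^2\,\im(1/g)$, which gives
\beq
\frac{\la t^2p_x(\lambda)\ra}{\la p_x(\lambda)\ra}-m_\infty^2=\frac{\theta(1-\theta)}{|g|^2} \ .
\eeq

As $\eta\to0$ the left-hand side tends to $v(x)$ for $\mu_Y$-almost every $x$. On the singular part of $\mu_Y$ the right-hand side tends to zero, so this part does not contribute to the error. For almost every $x$ with $\rho_Y(x)>0$ one has $\pi\rho_Y=|g|^2\,\im(1/g)$, hence
\beq
\pi\,v(x)\rho_Y(x)=\theta(1-\theta)\,\im(1/g)=\frac{\im\omega_S\ \im\omega_Z}{\im\omega_S+\im\omega_Z} \ .
\eeq
For almost every $x$ with $\rho_Y(x)=0$ one has $\im\omega_S+\im\omega_Z=\im(1/g)=0$, and both sides vanish. Integrating over $x$ completes the proof of Theorem~\ref{th_limit}.

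\section{Sharpness of the rates}
\label{sec_sharp}

The priors of Theorem~\ref{th_lower} have the form
\beq
S=\sum_{t=1}^ra_tv_tv_t^T \ ,\qquad Z=\sum_{t=1}^rb_tw_tw_t^T \ ,
\eeq
where $a_t,b_t\in[0,1]$, and $(v_t)$ and $(w_t)$ are two independent uniform orthonormal frames. When $r/n$ is small, many eigenvectors of $Y$ stay close to the range of $S$ or to that of $Z$. The oracle eigenvalue then jumps between approximately $\lambda_i$ and approximately $0$.

We draw the numbers $a_t,b_t$ at random, prove the bounds on average, and then fix a suitable realization. We use Boole's identity~\cite{Lo}: for $\sigma_j\ge0$, real $y_j$ and $u>0$,
\beq
{\rm Leb}\Big\{x\in\R:\Big|\sum_j\frac{\sigma_j}{x-y_j}\Big|>u\Big\}=\frac2u\sum_j\sigma_j \ .
\label{eq_Boole}
\eeq

\subsection{Interlaced spectra}
\label{sec_comb}

Let $k\le r\le n/2$. Divide $[1/2,1)$ into consecutive cells $J_1,\dots,J_{2k}$ of length $\ell=1/(4k)$. Draw the $a_t$ independently and uniformly on the union of the middle halves of the odd cells, and set $b_t=a_t+\ell$. Each of these numbers has a density bounded by $8$, and lies at distance at least $s=\ell/4$ from the complement of its cell.

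Let $\Pi(a)$ be the spectral projector of $Y$ on the cell containing $a$, and define
\beq
\Xi=\sum_{t=1}^r\Big(\|(1-\Pi(a_t))v_t\|^2+\|(1-\Pi(b_t))w_t\|^2\Big) \ .
\eeq
We claim that, for a numerical constant $C_1$,
\beq
\E\,\Xi\le C_1kr^2/n \ .
\label{eq_Xi}
\eeq

Fix $t$ and drop it from the notation. We treat the term in $v$; the term in $w$ is bounded in the same way. Let $Y'=Y-avv^T-bww^T$ and $Y''=Y'+avv^T$. With $h(u)=u^2/(u^2+s^2)$, put
\beq
\chi(X)=v^Th(X-a)\,v=1-s\,\im v^T(X-a-is)^{-1}v \ .
\eeq
Then $\|(1-\Pi(a))v\|^2\le2\chi(Y)$.

We first remove $bww^T$. Let $R$ and $R''$ be the resolvents of $Y$ and $Y''$ at $a+is$. The identity $R=R''-b\,Rww^TR''$ gives
\beq
v^T(R-R'')v=-b\,(w^TR''v)^2\,(1-b\,w^TRw) \ .
\eeq
Given all the other variables, $w$ is uniform on the unit sphere of a subspace of dimension at least $n/2$, and $R''v$ does not depend on $w$. Hence $\E|w^TR''v|^2\le2/(ns^2)$, and $\E|\chi(Y)-\chi(Y'')|\le4/(ns^2)$.

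We then average over $a$, which is independent of $(Y',v)$. This is the spectral averaging argument of Simon and Wolff~\cite{SW}. By the Schur complement formula,
\beq
\Phi(x):=\frac1{v^T(x-Y')^{-1}v}=x-\beta-H(x) \ ,\qquad\beta=v^TY'v \ ,\qquad H(x)=\sum_j\frac{\sigma_j}{x-y_j} \ ,
\eeq
with $\sigma_j\ge0$ and $\sum_j\sigma_j\le\|Y'v\|^2$. Now $Y'v=Z'v$, where $Z'=Z-bww^T$ has its spectrum in $[0,1]$. Therefore $\sum_j\sigma_j\le\beta$ and $\E\beta\le r/n$.

One has $v^T(x-Y'')^{-1}v=1/(\Phi(x)-a)$. The spectral measure of $Y''$ in $v$ thus has atoms of weight $1/\Phi'(x)$ at the solutions of $\Phi(x)=a$, and at these points $x-a=\beta+H(x)$. We use $h(\beta+H)\le2h(\beta)+2h(H)$ and $2h(\beta)\le\beta/s$, and change variables from $a$ to $x$ on each branch of $\Phi$. With (\ref{eq_Boole}) this gives
\beq
\E_a\,\chi(Y'')\le\frac\beta s+16\int_\R h(H(x))\,\dd x=\frac\beta s+32\sum_j\sigma_j\int_0^\infty\frac{h'(u)}u\,\dd u\le(1+16\pi)\frac\beta s \ .
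\eeq
Since $s=1/(16k)$ and $k\le r$, we get $\E\chi(Y)\le Ckr/n$, which proves (\ref{eq_Xi}).

Set $\delta=\min(1/8,10^{-3}/C_1)$. For $1\le k\le\sqrt{\delta n}/4$ we choose $r=kN$, with $N=\lfloor\delta n/k^2\rfloor\ge16$. Then
\beq
\frac\delta{2k}\le\frac rn\le\frac\delta k \ ,\qquad\E\,\Xi\le\frac r{1000} \ .
\label{eq_choice}
\eeq
Let $\Pi$ be the spectral projector of $Y$ on the union of the odd cells. Since $S-Y\Pi=S(1-\Pi)-Z\Pi$, the estimator $Y\Pi$ satisfies
\beq
\|S-Y\Pi\|_2^2\le2\,\Xi \ .
\label{eq_good}
\eeq

\subsection{The cost of a finite degree}

We prove part (i) with $k=2D$, which is allowed for $D\le\sqrt{\delta n}/8$. Let $N_j$ be the number of $a_t$ in $J_{2j-1}$, and let $\Xi_j$ be the contribution of the corresponding indices $t$ to $\Xi$. Each of the cells $J_{2j-1}$ and $J_{2j}$ contains at least $N_j-\Xi_j$ eigenvalues of $Y$.

If $q$ is a polynomial of degree at most $D$, then $q-1/4$ does not change sign on at least $k/2$ of the intervals $J_{2j-1}\cup J_{2j}$. On such an interval, either $|x-q(x)|\ge1/4$ on the odd cell, or $|q(x)|\ge1/4$ on the even cell. Consequently
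\beq
\|Y\Pi-q(Y)\|_2^2\ge\frac1{16}\Big(\frac r2-\sum_j(N-N_j)_+-\Xi\Big) \ .
\eeq
This holds for all $q$ simultaneously. It applies in particular to the optimal estimator $f_Y(Y)$ of Sec.~\ref{sec_oracle}, whose coefficients depend on $Y$.

Each $N_j$ is binomial with mean $N$, so $\E(N-N_j)_+\le\sqrt N\le N/4$. By (\ref{eq_good}), $\|S-q(Y)\|_2^2\ge\frac12\|Y\Pi-q(Y)\|_2^2-2\Xi$. Consider the priors with fixed spectra $(a_t)$ and $(b_t)$, and bound their $\MMSE^{(n)}$ by the error of $Y\Pi$. The average over $(a_t)$ of $n(\MMSE^{(n,D)}-\MMSE^{(n)})$ is then at least
\beq
\frac1{32}\Big(\frac r4-\E\,\Xi\Big)-4\,\E\,\Xi\ge\frac r{300} \ .
\eeq
Some realization of $(a_t)$ attains at least this average. By (\ref{eq_choice}) it satisfies (i).

\subsection{The cost of a finite size}

When $S$ and $Z$ have the same law, exchanging them shows that $\E[S|Y]=Y/2$. In that case
\beq
\MMSE^{(n)}-\MSEo=\E\,\frac1n\sum_i(d_i-\lambda_i/2)^2 \ .
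\label{eq_sym}
\eeq
To prove (ii) we give both matrices the $r=2k$ non-zero eigenvalues $x_j\pm n^{-1/2}$, where $x_1,\dots,x_k$ are independent and uniform on $[1/2,3/4]$. Call the index $j$ good if the following two conditions hold:
\begin{itemize}
\item no other $x_{j'}$ is within $4/\sqrt n$ of $x_j$;
\item $Y$ has a simple eigenvalue $\lambda_i$ within $2/\sqrt n$ of $x_j$, with $d_i-\lambda_i/2\ge1/8$.
\end{itemize}
We claim that there is a numerical constant $q_0>0$ such that $\liminf\mathbb P(j\text{ is good})\ge q_0$ along every sequence with $n\to\infty$ and $k/\sqrt n\to0$.

Admit this for the moment. Arguing by contradiction, there is then a $\delta'>0$ such that $\mathbb P(j\text{ is good})\ge q_0/2$ for $k=\lfloor\delta'\sqrt n\rfloor$ and all large $n$. Distinct good indices give distinct eigenvalues. The average of (\ref{eq_sym}) over $(x_j)$ is thus at least $kq_0/(128n)$, and (ii) follows.

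To prove the claim, write $x=x_j$. Let $U=(v_+,v_-,w_+,w_-)$ be the $n\times4$ matrix of the eigenvectors of $S$ and $Z$ for the eigenvalues $x\pm n^{-1/2}$. Then
\beq
Y=Y'+U\big(x+n^{-1/2}{\rm diag}(1,-1,1,-1)\big)U^T \ ,
\eeq
and $x$ is independent of $(Y',U)$. The matrix $Y'$ has rank at most $4k$ and spectrum in $[0,2]$, and $\E\,\Tr(U^TY'U)\le8k/n$. Define
\[
\tU=x(x-Y')^{-1}U=U+(x-Y')^{-1}Y'U \ .
\]
Averaging over $x$, whose density is $4$, gives three limits in probability.
\begin{itemize}
\item[(a)] $\sqrt n\ {\rm dist}(x,{\rm spec}\,Y')\to\infty$, because $Y'$ has $o(\sqrt n)$ non-zero eigenvalues.
\item[(b)] $\|\tU-U\|_2\to0$. Indeed, the mean of its square, restricted to the event that the distance in (a) exceeds $n^{-1/2}$, is at most $8\sqrt n\,\E\|Y'U\|_2^2\le Ck/\sqrt n$.
\item[(c)] $\sqrt n\,U^T(\tU-U)\to0$. Indeed, for a fixed $\xi\in\R^4$ the quantity $\xi^TU^T(\tU-U)\xi$ is a sum as in (\ref{eq_Boole}), with total weight $\xi^TU^TY'U\xi$ of mean $o(n^{-1/2})$. One concludes by polarization.
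\end{itemize}

The $2\times2$ matrix $T=\sqrt n\,(v_+,v_-)^T(w_+,w_-)$ converges in law to a matrix of independent standard Gaussians. Using $(Y'-x)\tU=-xU$, (b) and (c), we obtain
\beq
\sqrt n\,(Y-x)\,\tU=\tU K+o(1) \ ,\qquad K=\begin{pmatrix}\Sigma&xT\\xT^T&\Sigma\end{pmatrix} \ ,\qquad\Sigma={\rm diag}(1,-1) \ ,
\label{eq_quasi}
\eeq
where $o(1)$ tends to zero in norm, in probability. For $xT=e_1e_2^T$ the matrix $K$ has the simple eigenvalues $\pm1$ and $\pm\sqrt2$, and the eigenvector for $-1$ is the second basis vector. The event $\|xT-e_1e_2^T\|\le1/100$ has a limiting probability $q_0>0$. We now work on this event, up to a set of vanishing probability.

By (\ref{eq_quasi}), $\sqrt n(Y-x)$ has an eigenvalue within $1/50$ of each of $\pm1,\pm\sqrt2$. It has at most four eigenvalues in $[-3,3]$, by (a) and because $Y-Y'$ has rank at most four. The eigenvalue near $-1$ is therefore simple, and all the others are at distance more than $1/3$ from $-1$. Let $u_i$ be its eigenvector.

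Equation (\ref{eq_quasi}) shows that the component of the second column of $\tU$ orthogonal to $u_i$ has norm at most $3/100+o(1)$. With (b), this gives $(u_i^Tv_-)^2\ge0.99$. As $S$ is positive semi-definite, $d_i\ge0.99\,(x-n^{-1/2})$. Thus $d_i-\lambda_i/2\ge0.49\,x-o(1)\ge1/8$. Finally, the first condition for being good fails with probability $O(k/\sqrt n)$. The claim is proved.

\subsection{The cost of fluctuating spectra}

We turn to (iii). If $\ve_0=0$ there is nothing to prove. Otherwise let $k=\lceil\ve_0^{-2/3}\rceil$. If $k>\sqrt{\delta n}/4$, then $\ve_0^{2/3}\le C/\sqrt n$ and (ii) applies.

In the remaining case, fix a realization of the spectra $(a_t),(b_t)$ of Sec.~\ref{sec_comb} for which the conditional mean of $\Xi$ is at most $r/1000$. Let $S$ and $Z$ choose independently one of these two spectra, each with probability $1/2$. Then $\ve^2=r\ell^2/(2n)\le k^{-3}\le\ve_0^2$, and (\ref{eq_sym}) holds.

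With probability $1/4$ the signal has spectrum $(a_t)$ and the noise has spectrum $(b_t)$. Conditionally on this event, (\ref{eq_good}) bounds the mean error of the oracle by $r/(500n)$, whereas
\beq
\E\,\tr(S-Y/2)^2=\frac14\big(\tr S^2+\tr Z^2-2\,\tr S\ \tr Z\big)\ge\frac14\Big(\frac r{2n}-\frac{2r^2}{n^2}\Big)\ge\frac r{16n} \ .
\eeq
The other events contribute non-negatively to (\ref{eq_sym}). Hence $\MMSE^{(n)}-\MSEo\ge cr/n\ge c\,\ve_0^{2/3}$, which completes the proof of Theorem~\ref{th_lower}.

\section{Conclusions}
\label{sec_conclu}

For orthogonally invariant priors with converging spectra, the BABP denoiser is asymptotically optimal among all estimators. For deterministic spectra in $[-1,1]$, an excess error $\alpha\gg n^{-1/2}$ over the Bayes error is reached with a degree of order $1/\alpha$, independently of $n$, and some priors require this degree.

Several questions are not answered here. Our rates concern the finite size function (\ref{eq_Dn}); we give no rate for the convergence of $\MMSE^{(n)}$ to (\ref{eq_limit}). The priors of Sec.~\ref{sec_sharp} have finely structured spectra, and one expects faster rates for a fixed regular pair $(\mu_S,\mu_Z)$. Finally, the first inequality of (\ref{eq_chain}) uses the invariance of the signal prior. Our results therefore do not address the universality conjecture of~\cite{Se} for non-invariant signals.

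\appendix

\section{Multiplicative noise}

We show that Theorem~\ref{th_upper} also holds for $Y=TZT$ with $T=\sqrt S$, when the spectra of $S$ and $Z$ lie in $[\alpha,1]$ for some $\alpha>0$. The constant then depends on $\alpha$. The pair $(S,Y)$ is still invariant under joint conjugation, so (\ref{eq_chain}) remains valid.

We keep the notation of Sec.~\ref{sec_var}, with $\eta\le1$, but we now rotate $Z$ and keep $S$ fixed. Then $\partial_{ab}Y=TET^{-1}Y-YT^{-1}ET$. In (\ref{eq_SD}) we replace $M/P$ by $TMT/Q$, where $Q=\Tr(Yp_x(Y))\ge\alpha^2P$. One has
\begin{align}
\partial_{ab}(TMT)={}&-(TGT)\,E\,(T^{-1}YMT)+(TGYT^{-1})\,E\,(TMT)\nonumber\\
&-(TMT)\,E\,(T^{-1}Y\bG T)+(TMYT^{-1})\,E\,(T\bG T) \ .
\end{align}
By (\ref{eq_rule}) the products of two traces add up to $2i\,[Q\,\Tr(SM)-Pm\,\Tr(YM)]$. Since $\Tr(YM)=mQ/\eta+\sum_i(d_i-m)\re G_i$, this equals $2iQB'$. Here $B'$ is the quantity (\ref{eq_B}) with its last sum multiplied by $Pm/Q\in[0,\alpha^{-2}]$.

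The factors $T^{-1}$ cancel in the four single traces. Each of them has the form $\pm\Tr(YG^{(1)}G^{(2)}SG^{(3)}S)$, and is bounded by $P/\eta^2$.

To differentiate $Q$, let $\psi(\lambda)=\lambda\,(\lambda p_x(\lambda))'$. Then
\beq
\sum_{a,b}(TMT)_{ab}\,\partial_{ab}Q=2\,\Tr\big(M[\psi(Y),S]\big) \ .
\eeq
We have $|\psi(\lambda_i)|\le p_i+2p_i|G_i|$. The spectrum of $Y$ has diameter at most one, so $\|G\|\le\min(1,2|G_i|)/\eta$ for every $i$. The last display is thus bounded in modulus by $4\sum_i|\psi(\lambda_i)|\,|G_i|\,\|G\|\le16P^2/\eta^2$.

It follows that $|\E B'|\le C_\alpha/\eta^2$. The argument of Sec.~\ref{sec_int}, with $n/2$ replaced by $n/(2\alpha^4)$ in (\ref{eq_Blow}), gives $V_\eta\le C_\alpha(\eta+1/(n\eta))$. Besides this bound, Sec.~\ref{sec_poly} only uses that $\|Y\|\le2$ and that $Y$ is a Lipschitz function of $(S,Z)$ for the Hilbert-Schmidt norm. The latter holds here because $\|\sqrt S-\sqrt{S'}\|_2\le\|S-S'\|_2/(2\sqrt\alpha)$. This proves (\ref{eq_upper}) for the multiplicative model.

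\end{document}
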